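\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{From skew Hadamards to $2d$ optimal lines in $\mathbb{C}^d$ in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fallon and Iverson proved that a skew Hadamard matrix of order $d+1$ yields $2d$ lines in $\mathbb{C}^d$ that attain the Welch bound.
We give a shorter proof, which writes down the Gram matrix in terms of the core of the Hadamard and verifies it with one matrix product.
No intermediate equiangular tight frame is needed, and for every $d>1$ the resulting lines are inequivalent to those of the original construction.
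\end{abstract}

\maketitle

\section{Introduction}

How far apart can one place $n$ lines through the origin of $\mathbb{C}^d$?
The question is basic in geometry, and its answers serve as codebooks in communication~\cite{SH:03}.
Fallon and Iverson~\cite{FI:25} settled the case $n=2d$ whenever a skew Hadamard of order $d+1$ exists.
Their argument passes through a second optimal arrangement, which lives in a smaller dimension.
In this note we go from the Hadamard to the $2d$ lines directly.

Represent the lines by unit vectors $f_1,\dotsc,f_n\in\mathbb{C}^d$.
The goal is to minimize their \textbf{coherence} $\max_{j\neq k}|f_j^*f_k|$, which obeys the following classical estimate.

\begin{proposition}[Welch bound~\cite{W:74,SH:03}]
\label{prop:welch}
Let $n>d$, and let $F\in\mathbb{C}^{d\times n}$ have unit-norm columns $f_1,\dotsc,f_n$.
Their coherence is no smaller than
\[
\mu=\sqrt{\frac{n-d}{d(n-1)}},
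\]
and it equals $\mu$ exactly when $FF^*=\tfrac{n}{d}I$ and $|f_j^*f_k|=\mu$ for all $j\neq k$.
\end{proposition}

A matrix $F$ that attains the bound is an \textbf{equiangular tight frame} (ETF) of size $d\times n$.
A \textbf{skew Hadamard} of order $m$ is a matrix $H\in\{1,-1\}^{m\times m}$ with $H^\top H=mI$ and $H+H^\top=2I$.
We reprove the main theorem of~\cite{FI:25}.

\begin{theorem}[Main result]
\label{thm:main}
If a skew Hadamard of order $d+1$ exists, then so does a complex ETF of size $d\times 2d$.
In that case, the least possible coherence of $2d$ lines in $\mathbb{C}^d$ is the Welch bound $1/\sqrt{2d-1}$.
\end{theorem}

The explicit form of this result is Theorem~\ref{thm:core doubling} below.

The proof in~\cite{FI:25} has two stages.
The first builds the $\tfrac{d-1}{2}\times d$ ETF of Renes and Strohmer~\cite{R:07,S:08}.
The second applies a doubling theorem for ETFs whose redundancy is close enough to~$2$.
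Each stage has its own complex phase to determine and its own quadratic matrix identity to verify.
Iverson, Jasper, and Mixon~\cite[\S2.3]{IJM:24} later gave a quick spectral account of the first stage, and Glazyrin~\cite[\S3.1]{G:26} derived the second from a more general Kronecker product construction.
Both keep the two stages.
Our proof uses neither stage, and it needs only one phase and one identity.

The closest precedent for our construction is~\cite[\S3]{IJM:24}, which treats \emph{symmetric} conference matrices.
There, the core and its negative form the diagonal blocks of a $2\times2$ array, and a phase in the off-diagonal blocks is chosen to produce an ETF.
We borrow that layout, which in turn descends from the doubling of skew Hadamards due to Wallis~\cite{W:71}.
For skew Hadamards, \cite{IJM:24} relies on the two-stage argument.
Our contribution is the observation that the layout also works in the skew case, with an off-diagonal block that takes just two values.

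\section{Preliminaries}

Throughout, $\mathbf{1}$ is the all-ones column vector and $J=\mathbf{1}\mathbf{1}^\top$.
We need two standard facts, and we include their proofs.

The first concerns the \textbf{signature matrix} $\tfrac{1}{\mu}(F^*F-I)$ of an ETF~$F$.
It is a special case of a criterion of Holmes and Paulsen~\cite{HP:04}.

\begin{proposition}
\label{prop:sig}
Let $\Sigma\in\mathbb{C}^{2d\times 2d}$ be self-adjoint, with zeros on the diagonal and unimodular entries elsewhere.
If $\Sigma^2=(2d-1)I$, then $\Sigma$ is the signature matrix of a $d\times 2d$ ETF.
\end{proposition}

\begin{proof}
For $\mu=1/\sqrt{2d-1}$, the matrix $P=\tfrac12(I+\mu\Sigma)$ is an orthogonal projection of trace~$d$.
Hence $P=VV^*$ for some $V\in\mathbb{C}^{2d\times d}$ with $V^*V=I$.
Then $F=\sqrt2\,V^*$ satisfies $FF^*=2I$ and $F^*F=I+\mu\Sigma$.
\end{proof}

The second concerns a skew Hadamard $H=I+C$ of order $d+1$.
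Here $C^\top=-C$, so $H^\top H=(d+1)I$ says that $C^2=-dI$.
After conjugating $H$ by a diagonal matrix of signs, we may assume its first row is all ones.
Then
\[
C=\left[\begin{array}{rl}0&\mathbf{1}^\top\\-\mathbf{1}&T\end{array}\right],
\qquad
C^2=\left[\begin{array}{cc}-d&\mathbf{1}^\top T\\-T\mathbf{1}&T^2-J\end{array}\right].
\]
We call the $d\times d$ matrix $T$ the \textbf{core} of $H$.
It is skew-symmetric, and $I+T$ has entries $\pm1$.
Comparing blocks in $C^2=-dI$ gives
\begin{equation}
\label{eq:core}
TJ=JT=0
\qquad\text{and}\qquad
T^2=J-dI.
\end{equation}

\section{Doubling the core}

To see where the construction comes from, apply the doubling of Wallis~\cite{W:71} to $T$ in place of $C$, and multiply by $i$.
The result is
\[
\left[\begin{array}{cc}iT&i(T+I)\\ i(T-I)&-iT\end{array}\right].
\]
This matrix has the entries required by Proposition~\ref{prop:sig}, but its square is block diagonal with blocks $(2d+1)I-2J$.
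We remove the unwanted $J$ by rotating the entries $\pm i$ of the off-diagonal blocks toward~$1$.

\begin{theorem}[Core doubling]
\label{thm:core doubling}
Let $T$ be the core of a skew Hadamard of order $d+1$, and put
\[
x=\sqrt{\frac{2}{d+1}},
\qquad
y=\sqrt{\frac{d-1}{d+1}},
\qquad
B=xJ+iy(I+T).
\]
Then some complex ETF of size $d\times 2d$ has signature matrix
\[
\Sigma=\left[\begin{array}{cc}iT&B\\B^*&-iT\end{array}\right].
\]
\end{theorem}

In words, $B$ arises from $I+T$ by the substitution $\pm1\mapsto x\pm iy$.
Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:core doubling} and the Welch bound.

\begin{example}
For $d=3$, set $\omega=x+iy=e^{\pi i/4}$.
One can take
\[
T=\left[\begin{array}{rrr}0&1&-1\\-1&0&1\\1&-1&0\end{array}\right],
\qquad
B=\left[\begin{array}{ccc}
\omega&\omega&\overline{\omega}\\
\overline{\omega}&\omega&\omega\\
\omega&\overline{\omega}&\omega
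\end{array}\right].
\]
Distinct rows of $iT$ have inner product $-1$.
Distinct rows of $B$ have inner product $1+\omega^2+\overline{\omega}^2=1$.
These cancel, and the same cancellation occurs for every~$d$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:core doubling}]
The matrix $\Sigma$ is self-adjoint with zero diagonal, and its other entries are unimodular since $x^2+y^2=1$.
By~\eqref{eq:core}, $T$ and $J$ commute.
Hence so do $T$, $B$, and $B^*=xJ-iy(I-T)$, which gives
\[
\Sigma^2=\left[\begin{array}{cc}BB^*-T^2&0\\0&BB^*-T^2\end{array}\right].
\]
The cross terms in $BB^*$ cancel because $(I+T)J=J=J(I-T)$.
Therefore
\[
BB^*=x^2J^2+y^2(I-T^2)
=\frac{2d}{d+1}J+\frac{d-1}{d+1}\big((d+1)I-J\big)
=(d-1)I+J.
\]
Subtracting $T^2=J-dI$ leaves $(2d-1)I$, and Proposition~\ref{prop:sig} applies.
\end{proof}

\begin{remark}
Substituting two phases into the core of a Hadamard is a known device.
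With $x^2=\tfrac{1}{d+1}$ and $y^2=\tfrac{d}{d+1}$, it gives $BB^*=dI$; see Sz\"oll\H{o}si~\cite{S:10} for these complex Hadamard matrices.
Our choice gives $BB^*=(d-1)I+J$, so that $B$ is a complex \textit{Barba matrix} in the terminology of~\cite{N:25}.
\end{remark}

\section{Comparison with doubled ETFs}

The proof of the main result is now complete.
We close by checking that Theorem~\ref{thm:core doubling} is not the original construction in disguise.
Two ETFs are \textbf{equivalent} if some unitary carries the lines of one onto the lines of the other.

For $m=d+1\geq4$, the ETF in~\cite[Corollary~14]{FI:25} has signature matrix
\[
\Sigma'=\left[\begin{array}{cc}S&S+\beta I\\S+\overline{\beta}I&-S\end{array}\right].
\]
Here $S$ is self-adjoint with zero diagonal and off-diagonal entries in $\{\alpha,\overline{\alpha}\}$, and the unimodular numbers $\alpha$ and $\beta$ have real parts $-1/\sqrt{m}$ and $-2/\sqrt{m}$, respectively.

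\begin{proposition}
For $d\geq3$, no ETF from Theorem~\ref{thm:core doubling} is equivalent to one with a signature matrix of the form $\Sigma'$.
\end{proposition}

\begin{proof}
The products $\Sigma_{pq}\Sigma_{qr}\Sigma_{rp}$, taken over distinct indices $p,q,r$, form a set that is invariant under equivalence.
In Theorem~\ref{thm:core doubling} this set contains $\Sigma_{12}\Sigma_{23}\Sigma_{31}=\pm i$.

Now consider such a product for $\Sigma'$.
If $p,q,r$ are distinct modulo $d$, it equals $\pm\alpha^{\pm1}$ or $\pm\alpha^{\pm3}$.
Otherwise, one factor is $\beta^{\pm1}$ and the other two multiply to $\pm S_{jk}S_{kj}=\pm1$ for some $j\neq k$, so the product is $\pm\beta^{\pm1}$.
None of these numbers is purely imaginary, since $\operatorname{Re}\alpha$, $\operatorname{Re}\beta$, and $\operatorname{Re}(\alpha^3)=(3m-4)/m^{3/2}$ are all nonzero.
\end{proof}

\end{document}
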